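\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.4em}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\znd}{\mathbb{Z}^d_n}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
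\newcommand{\vr}{\varrho}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\step}[1]{\smallskip\noindent\textit{Step #1.}}

\title{A short proof of convergence to the rough super-Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Perkowski and Rosati that a branching random walk in a static random environment, in dimension $d=1,2$, converges to the rough super-Brownian motion. The proof uses no paracontrolled distributions and no moment of the particle system beyond the first. An exponential change of unknown, carried out on the lattice, yields convergence of the parabolic Anderson semigroup together with two-sided bounds. Tightness and the identification of the limit then both follow from the Laplace functional.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
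\tableofcontents

\section*{Introduction}

This work revisits the diffusive limit of a branching random walk in a random environment (BRWRE). Particles walk independently on $n^{-1}\ZZ^d$, $d=1,2$, in a static potential. They split where the potential is positive and die where it is negative. The potential approximates a spatial white noise $\xi$, minus a diverging constant if $d=2$. Perkowski and Rosati \cite[Theorem~2.12]{PR21} proved that a population started from $n^{d/2}$ particles of mass $n^{-d/2}$ converges to a measure-valued diffusion, the \emph{rough super-Brownian motion} (rSBM). Its mean solves the parabolic Anderson model (PAM) $\partial_t u=\mH u$, where formally $\mH=\Delta+\xi-\infty\cdot 1_{\{d=2\}}$. Its log-Laplace functional solves $\partial_t v=\mH v-\nu v^2$, where $\nu$ is the limiting rescaled birth rate.

The original proof has two layers. The analytic layer is the convergence of the lattice PAM. It is taken from Martin and Perkowski \cite{MP19} and rests on a discrete version of paracontrolled calculus \cite{GIP15}; see \cite{CGP17} for the torus. The probabilistic layer passes to the limit in a martingale problem. It needs fourth moments, obtained from a hierarchy of singular equations, then Chentsov's criterion, and a separate argument for the quadratic variation. Jin \cite{Jin23} later treated a model with infinite offspring variance and bounded rescaled potential by the classical method of Laplace functionals \cite{Wat68,Daw93}, combined with Aldous' criterion. This is the work closest to Section~\ref{sec:limit}. It keeps the paracontrolled layer, and it controls the running supremum of the mass by coupling with a second branching system.

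We replace both layers, starting from three observations. The first concerns the PAM. In the continuum, Hairer and Labb\'e \cite{HL15} removed its singularity by writing $u=e^Xw$, with $-\Delta X\approx\xi$, and handled the growth of the noise by time-dependent weights. We use both ideas on the lattice. There the chain rule fails, but only by a term of size $n^{2-3\alpha}$, where $\alpha$ is the regularity of $X$. The hypothesis $\alpha>2/3$ of \cite{PR21} is exactly what makes this term vanish. After the change of unknown, one Duhamel series solves the equation for all $n\le\infty$, and it converges term by term.

The second observation concerns the rescaled birth rate, which converges only as a distribution. Both this rate and the semigroup are positive. Hence the nonlinear term in the log-Laplace equation can be estimated in the supremum norm, and no regularity theory for that equation is needed.

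The third observation is that Cauchy--Schwarz in the Feynman--Kac formula turns the upper bound for the semigroup into a lower bound. The mass of the particle system is therefore dominated by a nonnegative martingale, and this replaces all higher moment estimates.

We prove the convergence theorem under hypotheses implied by those of \cite{PR21}. We also prove the law of large numbers and the equivalence of the three definitions of the rSBM. Apart from classical probability, the one outside ingredient is Bony's paraproduct estimate on the lattice. The SPDE representation in $d=1$ and the persistence theorem of \cite{PR21} are separate results, which we do not revisit.

\section*{Structure of the Work}

Section~\ref{sec:notation} fixes the function spaces, and Section~\ref{sec:model} introduces the model and states the results. The PAM is treated in Section~\ref{sec:pam}. Section~\ref{sec:limit} proves the scaling limit. Section~\ref{sec:mp}, which is not needed for the convergence, derives the martingale problems. Two appendices verify standard facts about the particle system and about Besov spaces.

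\section{Notations}\label{sec:notation}

Let $\znd=n^{-1}\ZZ^d$ and $\ZZ^d_\infty=\RR^d$. We fix an arbitrary time horizon $t_*\ge2$. Unless we say otherwise, constants in $\lesssim$ do not depend on $n$, on the point in space, or on times in $[0,t_*]$.

Let $\mathbf e_i$, $i\in\{\pm1,\dots,\pm d\}$, be the $2d$ signed coordinate vectors. On $\znd$ set $\nabla_if=n(f(\cdot+\mathbf e_i/n)-f)$, and on $\RR^d$ set $\nabla_i=\mathbf e_i\cdot\nabla$. The Laplacian is $\Delta^n=-\frac12\sum_i\nabla_{-i}\nabla_i$, which equals $n\sum_i\nabla_i$ for $n<\infty$. It satisfies
\begin{equation}\label{eq:leibniz}
\Delta^n(fg)=f\Delta^ng+g\Delta^nf+\sum_i\nabla_if\,\nabla_ig .
\end{equation}
Let $S^n$ be the process with generator $\Delta^n$ started at $0$, and let $P^n_t$ be its semigroup. We usually omit the index $n=\infty$.

Fix $\sigma\in(0,1)$. For $a\ge0$ and $l\in\RR$ put
\[
p(a)(x)=(1+|x|)^{-a},\qquad e(l)(x)=e^{-l|x|^\sigma},\qquad \psi_l=1/e(l).
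\]
A \emph{weight} $z$ is a product of such functions. We write $\|f\|_{L^\infty(z)}=\sup|zf|$ and $\|f\|_l=\|f\|_{L^\infty(e(l))}$, so that $\|\cdot\|_0$ is the supremum norm. Let $\mG$ be the space of continuous functions with $\|f\|_l<\infty$ for some $l$. Let $\mG_t$ be the space of jointly continuous functions $(f_s)_{s\le t}$ with $\sup_s\|f_s\|_l<\infty$ for some $l$.

For $f^n$ on $\znd$ and $f$ on $\RR^d$, we say that $f^n\to f$ \emph{in $\mG$} if $f$ is continuous, $f^n\to f$ locally uniformly, and $\sup_n\|f^n\|_l<\infty$ for some $l$. In that case $\|f^n-f\|_{l'}\to0$ for $l'>l$. The exponential moments of $S^n_t$ are bounded uniformly in $n$, so the central limit theorem gives
\begin{equation}\label{eq:clt}
P^n_{t_n}f^n\to P_tf\ \text{ in }\mG\qquad\text{if } f^n\to f\text{ in }\mG\text{ and }t_n\to t\ge0 .
\end{equation}

Let $\Delta_j$, $-1\le j\le j_n$, be the Littlewood--Paley blocks on $\znd$ used in \cite{MP19,PR21}; they are recalled in Appendix~\ref{app:besov}. Here $2^{j_n}\simeq n$. We set
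\[
\|f\|_{\mC^\theta(z)}=\sup_j2^{j\theta}\|\Delta_jf\|_{L^\infty(z)},\qquad
f\prec g=\sum_{j'<j-1}\Delta_{j'}f\,\Delta_jg,\qquad
f\odot g=\sum_{|j-j'|\le1}\Delta_{j'}f\,\Delta_jg,
\]
so that $fg=f\prec g+f\odot g+g\prec f$. We write $f^n\wto f$ \emph{in $\mC^\theta(z)$} if $f$ and the $f^n$ are bounded in $\mC^\theta(z)$ and $\Delta_jf^n\to\Delta_jf$ locally uniformly for every $j$.

\begin{lemma}\label{lem:besov}
The following hold uniformly in $n\le\infty$ and $t\in(0,t_*]$, and locally uniformly in the parameters of the weights.
\begin{enumerate}
\item For $\theta>0$: $\|f\|_{\mC^0(z)}\lesssim\|f\|_{L^\infty(z)}\lesssim\|f\|_{\mC^\theta(z)}$ and $\|f\|_{L^\infty(z)}\lesssim n^\theta\|f\|_{\mC^{-\theta}(z)}$.
\item $\|\nabla_if\|_{\mC^{\theta-1}(z)}\lesssim\|f\|_{\mC^\theta(z)}$.
\item $\|P^n_tf\|_{L^\infty(z)}\lesssim\|f\|_{L^\infty(z)}$, and $\|P^n_tf\|_{\mC^{\theta+\eta}(z)}\lesssim t^{-\eta/2}\|f\|_{\mC^\theta(z)}$ for $\eta\in[0,2]$.
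\item The map $\prec$ is bounded from $\mC^\theta(z)\times\mC^{\theta'}(z')$ to $\mC^{\theta'+\min(\theta,0)}(zz')$ if $\theta\ne0$. The map $\odot$ is bounded from the same space to $\mC^{\theta+\theta'}(zz')$ if $\theta+\theta'>0$. Hence the product is bounded into $\mC^{\theta'}(zz')$ if $\theta'<0<\theta+\theta'$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:conv}
If $f^n\wto f$ in $\mC^\theta(z)$ with $\theta>0$, then $f^n\to f$ in $\mG$. If $f^n\to f$ in $\mG$ and $f^n$ is bounded in $L^\infty(z)$, then $f^n\wto f$ in $\mC^0(z)$. The operations in Lemma~\ref{lem:besov}\textup{(ii)--(iv)} preserve the convergence $\wto$ between the spaces indicated there.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:besov}(iv) is Bony's estimate, in the weighted lattice form of \cite[Lemma~4.2]{MP19}. The rest of both lemmas is proved in Appendix~\ref{app:besov}.
\end{proof}

Finally, $\mM$ is the space of finite measures on $\RR^d$ with the weak topology, $\mu(f)=\int f\ud\mu$, and $C_c^{\infty,+}$ is the set of nonnegative functions in $C^\infty_c(\RR^d)$.

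\section{The Model}\label{sec:model}

An environment is a sequence of functions $\xi^n\colon\znd\to\RR$. If $d=2$, let $X^n$ solve $-\Delta^nX^n=\chi(D)\xi^n$ as in \cite{PR21}. Here $\chi$ is a smooth Fourier multiplier that vanishes on $(-\frac18,\frac18)^2$ and equals $1$ outside $(-\frac14,\frac14)^2$.

\begin{assumption}[Deterministic environment]\label{ass}
Let $\alpha\in(1,\frac32)$ if $d=1$ and $\alpha\in(\frac23,1)$ if $d=2$. For all $a,\ve>0$:
\begin{enumerate}
\item $\xi^n\wto\xi$ in $\mC^{\alpha-2}(p(a))$.
\item $n^{-d/2}\xi^n_+\wto\nu$ in $\mC^{-\ve}(p(a))$, for a constant $\nu\ge0$.
\item If $d=2$, then $X^n\wto X$ in $\mC^\alpha(p(a))$, and there are constants $c_n=o(n)$ such that $X^n\odot\xi^n-c_n\wto X\diamond\xi$ in $\mC^{2\alpha-2}(p(a))$.
\end{enumerate}
If $d=1$ we set $c_n=0$ and $X=0$.
\end{assumption}

\begin{remark}
This is implied by \cite[Assumption~2.3]{PR21}. That assumption asks for the same uniform bounds, and for norm convergence of certain extensions $\mathcal E^nf^n$ to $\RR^d$. For fixed $j$ and large $n$ we have $\Delta_j\mathcal E^nf^n=\Delta_jf^n$ on $\znd$, so $f^n\wto f$ follows. Its conditions on $|\xi^n|$ and on $L^2$ norms are not needed here.
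\end{remark}

Put $\xi^n_e=\xi^n-c_n$ and $\mH^n=\Delta^n+\xi^n_e$, and let $T^n_t=e^{t\mH^n}$ be the Feynman--Kac semigroup.

\begin{definition}
Let $\vr\ge d/2$ and $N=\lfloor n^\vr\rfloor$. Start $N$ particles at the origin. Independently of the others, a particle at $x\in\znd$ jumps to each neighbor at rate $n^2$, splits in two at rate $(\xi^n_e)_+(x)$, and dies at rate $(\xi^n_e)_-(x)$. The measure $\mu^n_t$ gives mass $1/N$ to each particle alive at time $t$.
\end{definition}

Appendix~\ref{app:fixed} shows that this system does not explode. Set $\kappa=2\nu$ if $\vr=d/2$, and $\kappa=0$ if $\vr>d/2$. Since $|(\xi^n_e)_+-\xi^n_+|\le|c_n|=o(N)$, the rescaled birth rate satisfies
\begin{equation}\label{eq:b}
b^n:=N^{-1}(\xi^n_e)_+\wto b^\infty:=\kappa/2\quad\text{in }\mC^{-\ve}(p(a)),\qquad\text{for all }a,\ve>0 .
\end{equation}

In Section~\ref{sec:pam} we construct the semigroup $T_t$ of the continuous PAM on $\mG$. It agrees with that of \cite{PR21}, see Remark~\ref{rem:same}. Above the critical density, the limit is deterministic.

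\begin{theorem}\label{thm:lln}
Under Assumption~\ref{ass}, let $\vr>d/2$. Then $\mu^n$ converges in probability in $\DD([0,\infty);\mM)$ to the solution of the PAM started from $\delta_0$, that is, to the measures $\vp\mapsto T_t\vp(0)$.
\end{theorem}

\begin{proof}
See the end of Section~\ref{sec:limit}.
\end{proof}

To describe the critical case, let $U_t\vp=v_t$, for $\vp\in C_c^{\infty,+}$, be the nonnegative solution of
\begin{equation}\label{eq:U}
v_t=T_t\vp-\frac\kappa2\int_0^tT_{t-r}(v_r^2)\ud r ,
\end{equation}
provided by Proposition~\ref{prop:U}. Let $\mD_\mH$ be the set of functions $\vp=\int_0^hT_ru\ud r$ with $h>0$ and $u\in\mG$. For these we put $\mH\vp=\partial_rT_r\vp|_{r=0}=T_hu-u$.

\begin{definition}\label{def:rsbm}
Let $\mu$ be a continuous $\mM$-valued process with $\mu_0=\delta_0$, and let $(\mF_t)$ be the usual augmentation of its filtration. It is an \emph{rSBM with parameter $\kappa$} if one of the following holds.
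\begin{enumerate}
\item For $t\ge0$ and $\vp\in C_c^{\infty,+}$, the process $e^{-\mu_s(U_{t-s}\vp)}$, $s\le t$, is a bounded continuous martingale.
\item For $t\ge0$, $\vp\in\mG$, $f\in\mG_t$ and $g_s=T_{t-s}\vp-\int_s^tT_{r-s}f_r\ud r$, the process
\[
\mu_s(g_s)-\mu_0(g_0)-\int_0^s\mu_r(f_r)\ud r,\qquad s\le t,
\]
is a continuous square-integrable martingale with bracket $\kappa\int_0^s\mu_r(g_r^2)\ud r$.
\item For $\vp\in\mD_\mH$, the process $L^\vp_s=\mu_s(\vp)-\mu_0(\vp)-\int_0^s\mu_r(\mH\vp)\ud r$ is a continuous square-integrable martingale with bracket $\kappa\int_0^s\mu_r(\vp^2)\ud r$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:equiv}
These three properties are equivalent, and they determine the law of $\mu$.
\end{lemma}

\begin{proof}
Uniqueness is Step~3 in the proof of Theorem~\ref{thm:main}. The equivalence is proved in Section~\ref{sec:mp}.
\end{proof}

In \cite{PR21}, properties (ii) and (iii) are imposed for smaller classes of test functions. This makes no difference. To deduce the other properties, we will use (ii) only for $f=0$ and $\vp\in C_c^\infty$, and (iii) only for $u\in\bigcup_{r>0}T_r\mG$.

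\begin{theorem}\label{thm:main}
Under Assumption~\ref{ass}, let $\vr=d/2$. Then $\mu^n$ converges in distribution in $\DD([0,\infty);\mM)$ to the rSBM with parameter $\kappa=2\nu$.
\end{theorem}

\begin{proof}
See Section~\ref{sec:limit}.
\end{proof}

\begin{remark}
Adding $cN$, with $c\ge0$, to both the birth and the death rate replaces $b^n$ by $b^n+c$ and changes nothing else below. So $U$ and the rSBM exist, and Lemma~\ref{lem:equiv} holds, for every $\kappa\ge0$.
\end{remark}

\section{Discrete and Continuous PAM by a Change of Unknown}\label{sec:pam}

Choose exponents as follows:
\[
\zeta=2-\alpha,\ \ \beta\in(1,\alpha)\quad\text{if }d=1,\qquad\qquad
\zeta=2-2\alpha,\ \ \beta\in(2-\alpha,2\alpha)\quad\text{if }d=2 .
\]
In both cases $0<\zeta<1<\beta<2-\zeta$. From now on we fix
\[
\ve=(2-\beta-\zeta)/6,\qquad a_0=\sigma\ve,\qquad \gamma=(\beta+\ve)/2<1 .
\]
For any function $Y^n$ on $\znd$, the rule \eqref{eq:leibniz} gives the exact identity
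\begin{equation}\label{eq:conj}
e^{-Y^n}\mH^n(e^{Y^n}w)=\Delta^nw+\mA^nw,\qquad \mA^nw=\sum_iB^n_i\nabla_iw+Z^nw,
\end{equation}
where $B^n_i=e^{-Y^n}\nabla_ie^{Y^n}$ and $Z^n=\xi^n_e+e^{-Y^n}\Delta^ne^{Y^n}$. We first choose $Y^n$ so that these coefficients converge.

\begin{lemma}\label{lem:coeff}
There are finitely supported functions $Y^n$, with $e^{2|Y^n|}\lesssim\psi_1$ and $Y^n\to X$ locally uniformly, and there is a distribution $Z$, such that
\[
B^n_i\wto\nabla_iX\ \text{ in }\mC^{\alpha-1}(p(a_0)),\qquad Z^n\wto Z\ \text{ in }\mC^{-\zeta}(p(a_0)).
\]
\end{lemma}

\begin{proof}
If $d=1$, take $Y^n=0$, so that $B^n_i=0$ and $Z^n=\xi^n$. Now let $d=2$.

\step1 We show that the quantity predicted by the chain rule,
\[
W^n=\xi^n_e+\Delta^nX^n+\tfrac12\textstyle\sum_i(\nabla_iX^n)^2,
\]
converges. The function $\Lambda^n=\xi^n+\Delta^nX^n$ has spectrum in $[-\frac14,\frac14]^2$. Only boundedly many of its blocks are nonzero, so it converges in the sense $\wto$ in $\mC^2(p(a))$. Applying \eqref{eq:leibniz} to each pair of blocks gives
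\[
\Delta^n(X^n\odot X^n)=2X^n\odot(\Lambda^n-\xi^n)+\textstyle\sum_i\nabla_iX^n\odot\nabla_iX^n .
\]
Consequently
\begin{equation}\label{eq:W}
W^n=\Lambda^n-X^n\odot\Lambda^n+(X^n\odot\xi^n-c_n)+\tfrac12\Delta^n(X^n\odot X^n)+\textstyle\sum_i\nabla_iX^n\prec\nabla_iX^n .
\end{equation}
By Assumption~\ref{ass} and Lemma~\ref{lem:conv}, each of the five terms converges in the sense $\wto$ in $\mC^{2\alpha-2}(p(a))$, for all $a>0$. Let $Z$ be the limit of $W^n$.

\step2 The increments of $X^n$ need not be small far from the origin, so we cut off. Let $R=n^{4/a_0}$. Let $\omega\colon\RR^2\to[0,1]$ be $1/R$-Lipschitz, equal to $1$ on $\{|x|\le2R\}$ and to $0$ on $\{|x|\ge3R\}$. Put $Y^n=\omega X^n$. By Lemma~\ref{lem:besov}(i),(ii),
\[
|X^n|\lesssim1/p(a),\qquad|\nabla_iX^n|\lesssim n^{1-\alpha}/p(a)\qquad\text{for all }a>0 .
\]
This gives the claims about $Y^n$. Since $R$ is a fixed power of $n$, it also gives $\|\nabla_iY^n\|_0\lesssim n^{1-\alpha+\eta}$ for all $\eta>0$. As $\alpha>2/3$, we can choose $\eta$ with $2-3\alpha+3\eta<0$. We now expand $B^n_i=n(\exp(\nabla_iY^n/n)-1)$ and use $Z^n=\xi^n_e+n\sum_iB^n_i$. Uniformly in space,
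\[
B^n_i=\nabla_iY^n+O(n^{1-2\alpha+2\eta}),\qquad
Z^n=\xi^n_e+\Delta^nY^n+\tfrac12\textstyle\sum_i(\nabla_iY^n)^2+O(n^{2-3\alpha+3\eta}).
\]
Hence $B^n_i-\nabla_iX^n$ and $Z^n-W^n$ tend to zero uniformly on $\{|x|\le R\}$.

On $\{|x|>R\}$ crude bounds suffice. By the last display and Lemma~\ref{lem:besov}(i), the four functions $B^n_i$, $\nabla_iX^n$, $Z^n$, $W^n$ are $O(n^2/p(a_0/2))$. In this region $n^2\le|x|^{a_0/2}$. So both differences are bounded in $L^\infty(p(a_0))$ and tend to zero locally uniformly. Lemma~\ref{lem:conv} and Step~1 conclude the proof.
\end{proof}

For $n=\infty$ we set $Y^\infty=X$ and $\mA^\infty w=\sum_i\nabla_iX\,\nabla_iw+Zw$. We have $\beta>\zeta$, and if $d=2$ also $(\beta-1)+(\alpha-1)>0$. So Lemmas~\ref{lem:besov} and~\ref{lem:conv} show that
\begin{equation}\label{eq:A}
\mA^n\colon\mC^\beta(z)\to\mC^{-\zeta}(z\,p(a_0))\quad\text{is bounded uniformly in $n\le\infty$ and preserves $\wto$.}
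\end{equation}
We solve $\partial_tw=\Delta^nw+\mA^nw$, $w_0=g$, by the Duhamel series
\[
Q^n_tg=\sum_{m\ge0}I^n_m(t),\qquad I^n_0(t)=P^n_tg,\qquad I^n_{m+1}(t)=\int_0^tP^n_{t-r}\mA^nI^n_m(r)\ud r .
\]

\begin{lemma}\label{lem:series}
Let $l\in\RR$. Uniformly in $n\le\infty$ and $t\in(0,t_*]$,
\begin{equation}\label{eq:Q}
t^\gamma\|Q^n_tg\|_{\mC^\beta(e(l+t))}+t^{-\ve}\|Q^n_tg-P^n_tg\|_{l+t}\lesssim\|g\|_{\mC^{-\ve}(e(l))} .
\end{equation}
If $g^n\wto g$ in $\mC^{-\ve}(e(l))$, then $Q^n_tg^n\to Q_tg$ in $\mG$. For $n<\infty$ and $f\in\mG$,
\begin{equation}\label{eq:T}
T^n_tf=e^{Y^n}Q^n_t(e^{-Y^n}f).
\end{equation}
\end{lemma}

\begin{proof}
For $r<t$ we have $e(l+t)\lesssim(t-r)^{-\ve}p(a_0)e(l+r)$. By \eqref{eq:A} and Lemma~\ref{lem:besov}(iii), it follows for $\theta\in\{\ve,\beta\}$ that
\begin{equation}\label{eq:volterra}
\|P^n_{t-r}\mA^nw\|_{\mC^\theta(e(l+t))}\lesssim(t-r)^{-\frac{\theta+\zeta}2-\ve}\|w\|_{\mC^\beta(e(l+r))} .
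\end{equation}
For $\theta=\beta$ the exponent is $2\ve-1$. Lemma~\ref{lem:besov}(iii), induction and the Beta integral therefore give
\[
\|I^n_m(t)\|_{\mC^\beta(e(l+t))}\le\frac{C^{m+1}\,t^{2m\ve-\gamma}}{\Gamma(2m\ve+1-\gamma)}\,\|g\|_{\mC^{-\ve}(e(l))} .
\]
Summing over $m$ bounds the first term in \eqref{eq:Q}, and shows that $w_t=Q^n_tg$ solves
\begin{equation}\label{eq:duhamel}
w_t=P^n_tg+\int_0^tP^n_{t-r}\mA^nw_r\ud r .
\end{equation}
For the second term in \eqref{eq:Q}, apply \eqref{eq:volterra} with $\theta=\ve$ and note that
\[
\int_0^t(t-r)^{-(\zeta+3\ve)/2}\,r^{-\gamma}\ud r\simeq t^\ve .
\]

If $g^n\wto g$, then $I^n_m(t)\wto I^\infty_m(t)$ in $\mC^\beta(e(l+t))$ for all $m$ and $t>0$. This follows by induction from \eqref{eq:A}, Lemma~\ref{lem:conv} and dominated convergence in $r$. The series converges uniformly in $n$, so $Q^n_tg^n\to Q_tg$ in $\mG$.

Finally, iterating \eqref{eq:volterra} shows that \eqref{eq:duhamel} has only one solution with $t^\gamma\|w_t\|_{\mC^\beta(e(l'))}$ bounded for some $l'$. For fixed $n<\infty$ this norm is equivalent to $\|\cdot\|_{l'}$. By \eqref{eq:conj} and Appendix~\ref{app:fixed}, $e^{-Y^n}T^n_t(e^{Y^n}g)$ is such a solution. This proves \eqref{eq:T}.
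\end{proof}

For $n=\infty$ we take \eqref{eq:T} as the definition of $T_t$, with $T_0$ the identity. The next result is all that we need to know about the environment.

\begin{proposition}\label{prop:T}
Let $k=t_*+4$.
\begin{enumerate}
\item For every $l\in\RR$, uniformly in $n\le\infty$ and $t\in(0,t_*]$,
\[
\psi_{l-k}\lesssim T^n_t\psi_l\lesssim\psi_{l+k},\qquad T^n_t(b^n\psi_l)\lesssim t^{-\gamma}\psi_{l+k}.
\]
\item If $f^n\to f$ in $\mG$, $t>0$ and $h_n\to0$, then in $\mG$
\[
T^n_tf^n\to T_tf,\qquad T^n_t(b^nf^n)\to\tfrac\kappa2T_tf,\qquad T^n_{h_n}f^n\to f .
\]
\item $(T_t)$ is a positivity preserving semigroup on $\mG$, and $(T_tf)_{t\le t_*}\in\mG_{t_*}$ for $f\in\mG$.
\end{enumerate}
\end{proposition}

\begin{proof}
\step1 We begin with the upper bound and the convergences that do not involve $b^n$. By \eqref{eq:Q} and \eqref{eq:T},
\[
\big\|T^n_tf-e^{Y^n}P^n_t(e^{-Y^n}f)\big\|_{l+t_*+2}\lesssim t^\ve\|f\|_l .
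\]
Hence $T^n_t\psi_l\lesssim\psi_{l+t_*+2}$. Together with \eqref{eq:clt}, this also gives $T^n_{h_n}f^n\to f$, and likewise $\|T_hf-f\|_{l'}\to0$ as $h\to0$ for large $l'$. The convergence $T^n_tf^n\to T_tf$ follows from Lemmas~\ref{lem:conv} and~\ref{lem:series}, applied to $g^n=e^{-Y^n}f^n\to g=e^{-X}f$. Positivity and the semigroup property pass to the limit. The bound $\|T_{t+h}f-T_tf\|_{l'+k}\lesssim\|T_hf-f\|_{l'}$ completes the proof of (iii).

\step2 Next we treat the birth rate. By Jensen's inequality, $e^{-Y^n}\psi_l\lesssim\psi_{l+1}\lesssim P^n_1\psi_{l+1}$. The last function is bounded in $\mC^1(e(l+1))$, so by \eqref{eq:b} its product with $b^n$ is bounded in $\mC^{-\ve}(e(l+2))$. Since $b^n\ge0$ and $T^n_t$ is positive, \eqref{eq:Q} yields
\[
T^n_t(b^n\psi_l)\lesssim e^{Y^n}Q^n_t(b^nP^n_1\psi_{l+1})\lesssim t^{-\gamma}\psi_{l+k}.
\]
With $g^n$ as in Step~1, this bound and positivity give, for $h\in(0,1]$ and all $n\le\infty$,
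\[
\big|T^n_t(b^nf^n)-e^{Y^n}Q^n_t(b^nP^n_hg^n)\big|\lesssim t^{-\gamma}\,\|g^n-P^n_hg^n\|_l\ \psi_{l+1+k}.
\]
Take $l$ large. By \eqref{eq:clt}, the norm on the right tends to zero if first $n\to\infty$ and then $h\to0$. For fixed $h$ we have $b^nP^n_hg^n\wto\frac\kappa2P_hg$ in $\mC^{-\ve}(e(l))$, so Lemma~\ref{lem:series} applies to the second term on the left. Hence $T^n_t(b^nf^n)\to\frac\kappa2T_tf$.

\step3 It remains to prove the lower bound, and by (ii) we may assume $n<\infty$. Let $\bar T^n$ and $\hat T^n$ be the Feynman--Kac semigroups of the potentials $\xi^n_e-Z^n$ and $\xi^n_e-2Z^n$. By the definition of $Z^n$ we have $(\mH^n-Z^n)e^{Y^n}=0$, so $\bar T^n_te^{Y^n}=e^{Y^n}$. The first potential is the average of $\xi^n_e$ and the second. Cauchy--Schwarz in the Feynman--Kac formula thus gives
\[
e^{2Y^n}=(\bar T^n_te^{Y^n})^2\le T^n_t\psi_l\cdot\hat T^n_t(e^{2Y^n}\psi_{-l}).
\]
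Conjugating the generator of $\hat T^n$ by $e^{Y^n}$ gives \eqref{eq:conj} with $Z^n$ replaced by $-Z^n$. This change does not affect \eqref{eq:A}, so the upper bound of Step~1 holds for $\hat T^n$ too. The last factor is therefore $\lesssim\psi_{t_*+3-l}$. Since $e^{2Y^n}\gtrsim\psi_{-1}$, we obtain $T^n_t\psi_l\gtrsim\psi_{l-k}$.
\end{proof}

\begin{remark}\label{rem:same}
In \cite{PR21}, $T_t$ denotes the paracontrolled solution map, which is the same operator. In $d=1$ both solve the same Duhamel equation. In $d=2$ both depend continuously on $(\xi,X\diamond\xi)$; for ours this follows from \eqref{eq:W} and \eqref{eq:volterra}. Smooth pairs are dense once $\alpha$ is slightly lowered. For a smooth pair put $\eta=X\diamond\xi-X\odot\xi$. Then \eqref{eq:W} gives $Z=\xi+\eta+\Delta X+|\nabla X|^2$, and both constructions yield the classical solution of $\partial_tu=(\Delta+\xi+\eta)u$. By the uniqueness in Proposition~\ref{prop:U}, the maps $U_t$ agree as well. This remark only matches the two definitions, and no proof below uses it.
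\end{remark}

\section{The Rough Super-Brownian Motion}

\subsection{Scaling Limit via Laplace Functionals}\label{sec:limit}

Let $\EE_x$ refer to the system started from one particle at $x$, and let $(\mF^n_t)$ be the filtration of $\mu^n$. For $\vp\in C_c^{\infty,+}$ put $V^n_t\vp(x)=-N\log\EE_x[e^{-\mu^n_t(\vp)}]$. The particles evolve independently, so for every bounded stopping time $\tau$,
\begin{equation}\label{eq:branching}
\EE\big[e^{-\mu^n_{\tau+t}(\vp)}\,\big|\,\mF^n_\tau\big]=e^{-\mu^n_\tau(V^n_t\vp)} .
\end{equation}

\begin{proposition}\label{prop:U}
Let $\vp\in C_c^{\infty,+}$. Equation \eqref{eq:U} has exactly one nonnegative solution $U\vp\in\mG_{t_*}$, and $U_t\vp\le T_t\vp\lesssim\psi_{-k}$. For $t\le t_*$ and $h_n\to0$,
\[
\|V^n_t\vp-U_t\vp\|_0\to0,\qquad\|V^n_{h_n}\vp-\vp\|_0\to0 .
\]
\end{proposition}

\begin{proof}
Conditioning on the first event shows that $q_t(x)=\EE_x[e^{-\mu^n_t(\vp)}]$ solves
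\[
\partial_tq=\Delta^nq+(\xi^n_e)_+(q^2-q)+(\xi^n_e)_-(1-q).
\]
Thus $v^n=N(1-q)\in[0,N]$ solves $\partial_tv^n=\mH^nv^n-b^n(v^n)^2$, with initial value $\vp^n=N(1-e^{-\vp/N})\le\vp$. By variation of constants,
\begin{equation}\label{eq:vn}
v^n_t=T^n_t\vp^n-\int_0^tT^n_{t-r}\big(b^n(v^n_r)^2\big)\ud r .
\end{equation}
With $\vp^\infty=\vp$, this is \eqref{eq:U} for $n=\infty$. Since $\vp\lesssim\psi_{-2k}$, Proposition~\ref{prop:T}(i) gives a constant $M$ such that, for all $n\le\infty$, any nonnegative solution of \eqref{eq:vn} satisfies
\begin{equation}\label{eq:apriori}
0\le v^n_t\le T^n_t\vp\le M\psi_{-k}.
\end{equation}

We may therefore truncate the square. Put $G(v)=\min(|v|,M\psi_{-k})^2$. On bounded continuous functions on $[0,t_*]\times\znd$ define
\[
\Phi^n(v)_t=T^n_t\vp^n-\int_0^tT^n_{t-r}\big(b^nG(v_r)\big)\ud r .
\]
We have $|G(v)-G(v')|\le2M\psi_{-k}|v-v'|$, so Proposition~\ref{prop:T}(i) gives
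\[
\|\Phi^n(v)_t-\Phi^n(v')_t\|_0\lesssim\int_0^t(t-r)^{-\gamma}\|v_r-v'_r\|_0\ud r .
\]
Hence $\Phi^n$ has a unique fixed point, and the Picard iterates started from $0$ converge to it uniformly in $n\le\infty$. For $n<\infty$ the fixed point is $v^n$. Call it $v$ for $n=\infty$.

By induction, Proposition~\ref{prop:T}(ii) and dominated convergence, each Picard iterate converges in $\mG$ as $n\to\infty$, at every time. So $v^n_t\to v_t$ locally uniformly, and by \eqref{eq:apriori} uniformly. In particular $0\le v\le M\psi_{-k}$, so $v$ solves \eqref{eq:U}. Any other nonnegative solution is a fixed point of $\Phi^\infty$ by \eqref{eq:apriori}, and hence equals $v$.

Next, $\|v^n_{h_n}-T^n_{h_n}\vp^n\|_0\lesssim h_n^{1-\gamma}$, while $T^n_{h_n}\vp^n\to\vp$ uniformly by Proposition~\ref{prop:T}(ii) and \eqref{eq:apriori}. It only remains to note that $V^n_t\vp=-N\log(1-v^n_t/N)=v^n_t+O(1/N)$.
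\end{proof}

We use two classical tightness criteria. By Aldous \cite{Ald78}, real c\`adl\`ag processes $x^n$ are tight if, for every $t_*$, the variables $\sup_{t\le t_*}|x^n_t|$ are tight and $x^n_{\tau_n+h_n}-x^n_{\tau_n}\to0$ in probability for all stopping times $\tau_n\le t_*$ and all $h_n\downarrow0$. By Jakubowski \cite{Jak86} (see \cite[Theorem~3.6.4]{Daw93}), c\`adl\`ag processes in a Polish space are tight if they satisfy compact containment and their images are tight under a family of continuous real functions that separates points and is closed under addition.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The argument applies to every $\vr\ge d/2$.

\step1 We prove tightness. The process $\mu^n_t(T^n_{t_*-t}\psi_{1+k})$, $t\le t_*$, is a nonnegative martingale, see \eqref{eq:mean}. By Proposition~\ref{prop:T}(i), its mean is bounded in $n$ and it dominates a constant multiple of $\mu^n_t(\psi_1)$. So for $R>0$ and all stopping times $\tau\le t_*$,
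\begin{equation}\label{eq:max}
\PP\Big(\sup_{t\le t_*}\mu^n_t(\psi_1)>R\Big)\lesssim\frac1R,\qquad\EE[\mu^n_\tau(1)]\lesssim1 .
\end{equation}
The set $\{\mu\in\mM:\mu(\psi_1)\le R\}$ is compact, so compact containment holds.

Now let $\vp\in C_c^{\infty,+}$, $\tau=\tau_n\le t_*$ and $h=h_n\to0$. We expand a square, as in the proof of \cite[Theorem~4.2.5]{EK86}, and apply \eqref{eq:branching} to $\vp$ and to $2\vp$:
\begin{align*}
\EE\Big[\big(e^{-\mu^n_{\tau+h}(\vp)}-e^{-\mu^n_\tau(\vp)}\big)^2\Big]
&=\EE\Big[e^{-\mu^n_\tau(V^n_h(2\vp))}-e^{-\mu^n_\tau(2\vp)}-2e^{-\mu^n_\tau(\vp)}\big(e^{-\mu^n_\tau(V^n_h\vp)}-e^{-\mu^n_\tau(\vp)}\big)\Big]\\
&\le\EE[\mu^n_\tau(1)]\,\big(\|V^n_h(2\vp)-2\vp\|_0+2\|V^n_h\vp-\vp\|_0\big).
\end{align*}
This tends to zero by \eqref{eq:max} and Proposition~\ref{prop:U}. Since $\mu^n_\tau(\vp)$ is bounded in probability, $\mu^n_{\tau+h}(\vp)-\mu^n_\tau(\vp)\to0$ in probability. Aldous' criterion shows that $\mu^n(\vp)$ is tight, and Jakubowski's criterion shows that $\mu^n$ is tight.

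\step2 Let $\mu$ be a limit point. The jumps of $\mu^n(\vp)$ are at most $2\|\vp\|_0/N$, so $\mu$ is continuous \cite[Theorem~3.10.2]{EK86}. Hence all finite-dimensional distributions converge along the subsequence. Let $s_1\le\dots\le s_m=s\le t$, and let $F$ be a bounded continuous function of the values at these $m$ times. By \eqref{eq:branching}, \eqref{eq:max} and Proposition~\ref{prop:U},
\[
\Big|\EE\Big[F(\mu^n)\big(e^{-\mu^n_t(\vp)}-e^{-\mu^n_s(U_{t-s}\vp)}\big)\Big]\Big|\lesssim\|V^n_{t-s}\vp-U_{t-s}\vp\|_0\to0 .
\]
Since $U_{t-s}\vp$ is bounded and continuous, we obtain
\begin{equation}\label{eq:laplace}
\EE\big[F(\mu)\,e^{-\mu_t(\vp)}\big]=\EE\big[F(\mu)\,e^{-\mu_s(U_{t-s}\vp)}\big].
\end{equation}
The map $s\mapsto U_{t-s}\vp$ is continuous in the supremum norm, because $U\vp$ is jointly continuous and $\lesssim\psi_{-k}$. So $e^{-\mu_s(U_{t-s}\vp)}$ is a bounded continuous martingale, and it remains one in the augmented filtration. This is property (i) of Definition~\ref{def:rsbm}.

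\step3 Any process with property (i) satisfies \eqref{eq:laplace}. The Laplace functional on $C_c^{\infty,+}$ determines the law of a random measure. So \eqref{eq:laplace} determines the law of $(\mu_{s_1},\dots,\mu_{s_m},\mu_t)$ from that of $(\mu_{s_1},\dots,\mu_{s_m})$. By induction, starting from $\mu_0=\delta_0$, the law of $\mu$ is unique. Hence the whole sequence converges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lln}]
Now $\kappa=0$, so $U_t=T_t$. The limit found above satisfies $\EE[e^{-\lambda\mu_t(\vp)}]=e^{-\lambda T_t\vp(0)}$ for all $\lambda\ge0$, that is, $\mu_t(\vp)=T_t\vp(0)$ almost surely. A continuous process with this property is deterministic, so the convergence holds in probability.
\end{proof}

\subsection{The Martingale Problems}\label{sec:mp}

We now prove the equivalence in Lemma~\ref{lem:equiv}. The use of It\^o's formula in Step~3 and of partitions in Step~4 follows \cite{PR21}. We pass through a fourth property:
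\begin{enumerate}
\item[(iv)] For $t\ge0$ and $\vp\in C_c^{\infty,+}$, the process $M^{t,\vp}_s=\mu_s(T_{t-s}\vp)$, $s\le t$, is a continuous local martingale with bracket $\kappa\int_0^s\mu_r((T_{t-r}\vp)^2)\ud r$.
\end{enumerate}
Two elementary facts will be used. First, a nonnegative $\vp\in\mG$ is an increasing limit of functions in $C_c^{\infty,+}$, and by Dini's theorem the convergence holds in $\|\cdot\|_l$ for large $l$. Second, weak continuity of $\mu$ and a cutoff show that
\begin{equation}\label{eq:cont}
\sup_{s\le t}\mu_s(\psi_l)<\infty\ \text{ for all }l\quad\Longrightarrow\quad(s,r)\mapsto\mu_s(g_r)\text{ is continuous for all }g\in\mG_t .
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:equiv}]
\step1 (i)$\Rightarrow$(iv). The process $M^{t,\vp}$ is continuous, because $T_{t-s}\vp$ is continuous in the supremum norm. From \eqref{eq:U} and $0\le U\le T$ we get, in the supremum norm as $\lambda\downarrow0$,
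\[
U_r(\lambda\vp)=\lambda T_r\vp-\frac{\kappa\lambda^2}2\int_0^rT_{r-r'}\big((T_{r'}\vp)^2\big)\ud r'+O(\lambda^3).
\]
Insert this in $\EE[e^{-\lambda\mu_t(\vp)}|\mF_s]=e^{-\mu_s(U_{t-s}(\lambda\vp))}$. It follows that $\mu_t(\vp)$ has conditional mean $M^{t,\vp}_s$ and conditional variance
\[
\kappa\int_s^t\mu_s\big(T_{r-s}((T_{t-r}\vp)^2)\big)\ud r=\EE\Big[\kappa\int_s^t\mu_r\big((T_{t-r}\vp)^2\big)\ud r\,\Big|\,\mF_s\Big].
\]
The equality holds because the formula for the mean extends to nonnegative functions in $\mG$ by monotone convergence. The case $s=0$ gives square integrability, and (iv) follows.

\step2 (iv)$\Rightarrow$(ii). A nonnegative local martingale is a supermartingale. So $\EE[\mu_r(\vp)]\le T_r\vp(0)$ on $C_c^{\infty,+}$, and then for all nonnegative $\vp\in\mG$. Hence $\EE\langle M^{t,\vp}\rangle_t\lesssim\|\vp\|_l^2$ for every $l$. We now use increasing approximation and Doob's inequality, followed by linearity and polarization. They show that for all $\vp,\vp'\in\mG$ the process $M^{t,\vp}$ is a continuous square-integrable martingale, with
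\[
\langle M^{t,\vp},M^{t,\vp'}\rangle_s=\kappa\int_0^s\mu_r(T_{t-r}\vp\cdot T_{t-r}\vp')\ud r .
\]
Taking $\vp=\psi_{l+k}$, the lower bound in Proposition~\ref{prop:T}(i) gives $\sup_{s\le t}\mu_s(\psi_l)\in L^2$. So the process in (ii) is continuous by \eqref{eq:cont}. Up to a constant, it equals
\[
M^{t,\vp}_s-\int_0^tM^{r,f_r}_{s\wedge r}\ud r .
\]
For $r\le r'$ we have $M^{r',\vp}=M^{r,T_{r'-r}\vp}$ on $[0,r]$, so all covariations of these martingales are known. Fubini's theorem gives (ii).

\step3 (ii)$\Rightarrow$(i) and (iii). By \eqref{eq:U}, the choice $f_s=\frac\kappa2(U_{t-s}\vp)^2$ gives $g_s=U_{t-s}\vp$. In It\^o's formula for $e^{-\mu_s(g_s)}$ the two drift terms cancel, and (i) follows. For $\vp\in\mD_\mH$, the choice $f_s=\mH\vp$ gives $g_s=\vp$, and (iii) follows.

\step4 (iii)$\Rightarrow$(iv). The function $\vp=\int_1^2T_r\psi_{l+k}\ud r$ lies in $\mD_\mH$ and satisfies $\vp\gtrsim\psi_l$. By (iii), $\mu_s(\vp)$ is continuous, so \eqref{eq:cont} applies almost surely.

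Now take any $\vp\in\mD_\mH$. Then $g_s=T_{t-s}\vp$ lies in $\mD_\mH$, with $\partial_sg_s=-\mH g_s$ and $\mH g\in\mG_t$. For a partition $(s_m)$ of $[0,t]$ and $s\in[s_m,s_{m+1}]$,
\[
\mu_s(g_s)-\mu_{s_m}(g_{s_m})=L^{g_{s_m}}_s-L^{g_{s_m}}_{s_m}+\int_{s_m}^s\big(\mu_r(\mH g_{s_m})-\mu_s(\mH g_r)\big)\ud r .
\]
By \eqref{eq:cont}, the last integrand tends to zero uniformly as the mesh does. So $M^{t,\vp}-M^{t,\vp}_0$ is an almost sure uniform limit of continuous martingales, whose brackets converge to $\kappa\int_0^\cdot\mu_r(g_r^2)\ud r$. It is therefore a continuous local martingale with this bracket. The same passage to the limit, along $h^{-1}\int_h^{2h}T_r\vp\ud r\to\vp$, covers $\vp\in C_c^{\infty,+}$.
\end{proof}

\appendix

\section{The Particle System on a Fixed Lattice}\label{app:fixed}

Here $n<\infty$ is fixed, and constants may depend on it. Let $\Xi$ be a potential with $|\Xi|\lesssim1/p(a)$ for some $a<\sigma$. By Lemma~\ref{lem:besov}(i), all potentials used above are of this kind. The variable $n\sup_{r\le t}|S^n_r|$ is bounded by a Poisson variable. Hence the Feynman--Kac operators
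\[
T^\Xi_tf(x)=\EE\Big[\exp\Big(\int_0^t\Xi(x+S^n_r)\ud r\Big)f(x+S^n_t)\Big]
\]
map $\mG$ into $\mG_{t_*}$. The same bound justifies Dynkin's formula. Thus for $f\in\mG$ and $F\in\mG_{t_*}$, the equation $\partial_tu=(\Delta^n+\Xi)u+F$, $u_0=f$, has exactly one solution in $\mG_{t_*}$, namely $T^\Xi_tf+\int_0^tT^\Xi_{t-r}F_r\ud r$.

Now kill the particles when they leave a finite box. All rates are then bounded, and the mean solves the linear backward equation. It is given by the Feynman--Kac formula for $\xi^n_e$, restricted to paths that stay in the box. So the expected number of births up to time $t$ is at most $N\int_0^tT^n_r(\xi^n_e)_+(0)\ud r<\infty$, whatever the box. Letting the box increase, we find that the system does not explode. By monotone convergence and the branching property,
\begin{equation}\label{eq:mean}
\EE[\mu^n_t(f)\,|\,\mF^n_s]=\mu^n_s(T^n_{t-s}f),\qquad 0\le f\in\mG .
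\end{equation}

\section{Some Facts on Besov Spaces}\label{app:besov}

Let $K_j$, $j\ge-1$, be the inverse Fourier transforms of the dyadic partition of unity of \cite{MP19}. Thus $K_j=2^{jd}K_0(2^j\cdot)$ for $j\ge0$, and $K_{-1}$, $K_0$ and their derivatives decay faster than every $e(l)$. For $j<j_n$,
\[
\Delta_jf(x)=n^{-d}\sum_{y\in\znd}K_j(x-y)f(y),
\]
with an integral if $n=\infty$. The last block $\Delta_{j_n}$ is the identity minus the sum of the others, and this sum has kernel $2^{j_nd}K_{-1}(2^{j_n}\cdot)$. The blocks with $j\ge0$ annihilate constants, and $\Delta_j=\sum_{|j'-j|\le1}\Delta_{j'}\Delta_j$. Every weight satisfies $z(x)\le Cz(y)e^{\lambda|x-y|^\sigma}$, with $C$ and $\lambda$ locally bounded in its parameters.

\begin{proof}[Proof of Lemma~\ref{lem:besov}\textup{(i)--(iii)}]
Write $\|\cdot\|$ for the norm of $L^\infty(z)$. The decay of the kernels gives
\[
\|\Delta_jf\|\lesssim\|f\|,\qquad\|\nabla_i\Delta_jf\|\lesssim2^j\|f\|,\qquad
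\|\Delta_jf\|\lesssim2^{-j}\max_i\|\nabla_if\|\quad(j\ge0).
\]
In the second bound, the case $j=j_n$ follows from $n\lesssim2^{j_n}$. For the third, subtract $f(x)$ and sum increments along a lattice path from $x$ to $y$. The first bound and geometric sums give (i). The second bound, applied to $\Delta_jf$, gives (ii).

The bound $\|P^n_tf\|\lesssim\|f\|$ follows from the exponential moments of $S^n_t$. Let $J$ be the number of jumps in direction $\mathbf e_i$ up to time $t$, a Poisson variable with mean $n^2t$. Shifting $J$ by one, we find
\[
\nabla_iP^n_tf(x)=n\,\EE\Big[f(x+S^n_t)\Big(\frac J{n^2t}-1\Big)\Big].
\]
By Cauchy--Schwarz, $\|\nabla_iP^n_tf\|\lesssim t^{-1/2}\|f\|$; for $n=\infty$ this is classical. With the third bound above we obtain $\|\Delta_jP^n_tf\|\lesssim2^{-j}t^{-1/2}\|\Delta_jf\|$ for $j\ge1$. For $j\le0$ this holds trivially, as $t\le t_*$. Applying it twice with $t/2$ gives
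\[
\|\Delta_jP^n_tf\|\lesssim\min(1,2^{-2j}t^{-1})\|\Delta_jf\|,
\]
and (iii) follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:conv}]
The first claim holds because $\sum_{j>J}\Delta_jf^n$ is $O(2^{-J\theta})$ in $L^\infty(z)$. The second is the convergence of the Riemann sums that define $\Delta_jf^n$.

Now let $f^n\wto f$, so that each block converges in $\mG$. Then $\Delta_jP^n_tf^n=P^n_t\Delta_jf^n$ converges by \eqref{eq:clt}. Likewise $\Delta_j\nabla_if^n$ converges, as the discrete convolution of $\nabla_iK_j$ with $\sum_{|j'-j|\le1}\Delta_{j'}f^n$.

For the bilinear maps, replace both arguments by the sums of their blocks up to $J$. The result is a finite sum of products of functions that converge in $\mG$. It therefore converges in $\mG$, and so block by block. For small $\eta>0$, the replacement changes each argument by $O(2^{-J\eta})$ in the norm whose exponent is lowered by $\eta$. The conditions in Lemma~\ref{lem:besov}(iv) are open, so each block of the output changes by $O(2^{-J\eta})$, uniformly in $n\le\infty$. Letting $J\to\infty$ concludes the proof.
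\end{proof}

\end{document}
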